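\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\FF}{\mathrm{Fin}\otimes\mathrm{Fin}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label={\rm(\roman*)}}

\title[Analytic ideals and matrix summability]{Analytic ideals as intersections of matrix summability ideals}
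\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an analytic ideal on $\omega$ is an intersection of matrix summability ideals if and only if none of its restrictions is Kat\v{e}tov above Solecki's ideal $\Sol$ or above $\FF$. In particular, Hru\v{s}\'ak's Measure Dichotomy holds for all $\mathbf{\Pi}^0_4$ ideals, which is optimal. Next, an analytic ideal is an intersection of $F_\sigma$ ideals if and only if no restriction is above $\conv$, and it is an intersection of summable ideals if and only if no restriction is above $\Sol$ or $\conv$. This extends to all analytic ideals a recent theorem of Leonetti on $F_\sigma$ ideals. All three characterizations fail, in $\mathsf{ZFC}$, for coanalytic ideals.
\end{abstract}

\maketitle

\section{Introduction and Main results}

An \emph{ideal} on $\omega$ is a family $\I\subseteq\Pw$ which is closed under subsets and finite unions, contains the finite sets, and does not contain $\omega$. Ideals on other countably infinite sets are treated in the same way. Topological notions refer to the Cantor space $\Pw=\{0,1\}^\omega$. A set $X\notin\I$ is \emph{positive}, and then the ideal $\I\rest X:=\I\cap\mathcal P(X)$ on $X$ is a \emph{restriction} of $\I$.

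A nonnegative matrix $M=(a_{n,k})$ is \emph{regular} if its row sums are finite and tend to $1$, and each of its columns tends to $0$. The \emph{matrix summability ideals} and the \emph{summable ideals} are, respectively, those of the form
$$
\I_M:=\Big\{A\subseteq\omega:\lim_{n}\sum_{k\in A}a_{n,k}=0\Big\}
\quad\text{and}\quad
\I_h:=\Big\{A\subseteq\omega:\sum_{k\in A}h(k)<\infty\Big\},
$$
where $M$ is nonnegative and regular, and $h:\omega\to(0,\infty)$ has infinite sum. By \cite{Mazur}, each $F_\sigma$ ideal is of the form $\{A:\varphi(A)<\infty\}$ for a lower semicontinuous submeasure $\varphi$ which is finite on finite sets. The ideal is \emph{nonpathological} if $\varphi$ can be taken to be the supremum of the finitely additive measures that it dominates.

Our starting point is a theorem of Leonetti \cite[Theorem 1.2]{Leonetti}, which completes work of Filip\'ow and Tryba \cite{FT}: \emph{for an $F_\sigma$ ideal, being nonpathological, being an intersection of summable ideals, and being an intersection of matrix summability ideals are equivalent}. For analytic $P$-ideals, the last property is equivalent to the corresponding notion of nonpathology by a theorem of Tryba, see \cite[Section 1]{Leonetti}. Both results concern ideals given by a lower semicontinuous submeasure. A general analytic ideal has no such description. We show that, nevertheless, each of the two kinds of representation has exactly two obstructions.

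For ideals $\J$ on $Y$ and $\I$ on $X$, the \emph{Kat\v{e}tov order} is defined by $\J\le_K\I$ if there is $f:X\to Y$ with $f^{-1}[A]\in\I$ for all $A\in\J$. We say that $\I$ \emph{omits} $\J$ if
$$
\J\not\le_K\I\rest X\quad\text{for every }X\notin\I.
$$
The following ideals are standard, see \cite{H11,H17}.
\begin{itemize}
\item $\Z$ is the ideal of sets of asymptotic density zero.
\item $\Sol$ is the ideal on the set $\Omega$ of clopen subsets of $2^\omega$ of Haar measure $1/2$ which is generated by the sets $\{U\in\Omega:y\in U\}$, with $y\in2^\omega$.
\item $\FF$ consists of the subsets of $\omega\times\omega$ with only finitely many infinite vertical sections.
\item $\conv$ is the ideal on $\mathbb Q\cap[0,1]$ generated by the ranges of the sequences which converge in $[0,1]$.
\end{itemize}

\begin{thm}\label{thm:matrix}
An analytic ideal is an intersection of matrix summability ideals if and only if it omits both $\Sol$ and $\FF$.
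\end{thm}

The ideal $\Sol$ was introduced by Solecki \cite{S00}, who showed that a universally measurable ideal omits it exactly when Fatou's lemma holds for convergence along the ideal. The closest predecessor of Theorem \ref{thm:matrix} is the Measure Dichotomy of Hru\v{s}\'ak \cite{H17}: \emph{if $\I$ is an analytic $P$-ideal, then $\I\le_K\Z$ or $\Sol\le_K\I\rest X$ for some $X\notin\I$}. (The link between $\Z$, the Kat\v{e}tov order, and matrix summability ideals is studied in \cite{FT}.) Analytic $P$-ideals are $F_{\sigma\delta}$. We can now say exactly how far in the Borel hierarchy this dichotomy extends.

\begin{cor}\label{cor:dichotomy}
Let $\I$ be a $\mathbf{\Pi}^0_4$ ideal, for instance an $F_{\sigma\delta}$ ideal. Then the following hold\textup{:}
\begin{enumerate}
\item $\I$ is an intersection of matrix summability ideals if and only if it omits $\Sol$\textup{;}
\item $\I\le_K\Z$ or $\Sol\le_K\I\rest X$ for some $X\notin\I$\textup{;}
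\item if $\I$ is $F_\sigma$, then it is nonpathological if and only if it omits $\Sol$.
\end{enumerate}
Items \textup{(i)} and \textup{(ii)} fail for the $\mathbf{\Sigma}^0_4$ ideal $\FF$.
\end{cor}

To deal with summable ideals, we first have to know when an analytic ideal extends to an $F_\sigma$ ideal. For analytic $P$-ideals this happens if and only if $\conv\not\le_K\I$, see \cite{FMRS,H11}. Hru\v{s}\'ak \cite{H11} asked whether the same is true for all Borel ideals, and Kwela \cite{Kw22} found a counterexample. One may still ask whether every Borel ideal which omits $\conv$ extends to an $F_\sigma$ ideal. This is known when the forcing $\Pw/\I$ is proper \cite{HMTU} and, to our knowledge, was open in general. The answer is affirmative.

\begin{thm}\label{thm:Fsigma}
Let $\I$ be an analytic ideal. Then the following hold\textup{:}
\begin{enumerate}
\item if $\I$ omits $\FF$, then $\I$ is contained in an $F_\sigma$ ideal if and only if $\conv\not\le_K\I$\textup{;}
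\item $\I$ is an intersection of $F_\sigma$ ideals if and only if it omits $\conv$.
\end{enumerate}
\end{thm}

This leads to the general form of Leonetti's theorem.

\begin{thm}\label{thm:summable}
For an analytic ideal $\I$, the following are equivalent\textup{:}
\begin{enumerate}
\item $\I$ is an intersection of summable ideals\textup{;}
\item $\I$ is an intersection of matrix summability ideals, and also an intersection of $F_\sigma$ ideals\textup{;}
\item $\I$ omits both $\Sol$ and $\conv$.
\end{enumerate}
\end{thm}

If $\I$ is $F_\sigma$, the second half of (ii) is automatic, and we recover the equivalence of the two representations in \cite[Theorem 1.2]{Leonetti}. Our last result shows that analyticity cannot be replaced by coanalyticity in any of the three theorems.

\begin{thm}\label{thm:sharp}
There are coanalytic ideals $\J_1$ and $\J_2$ such that\textup{:}
\begin{enumerate}
\item $\J_1$ omits $\Sol$ and $\FF$, but is contained in no matrix summability ideal\textup{;}
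\item $\J_2$ omits $\Sol$ and $\conv$, but is contained in no $F_\sigma$ ideal.
\end{enumerate}
\end{thm}

The remaining sections contain the proofs, in the order of the statements.

\section{Proof of Theorem \ref{thm:matrix} and Corollary \ref{cor:dichotomy}}

We begin with some terminology and with lemmas which are also used in the later sections. Write $W\subseteq^*Y$ if $W\setminus Y$ is finite. A \emph{pseudointersection} of a family of sets is a set $W$ such that $W\subseteq^*Y$ for each $Y$ in the family. A countable family is \emph{negligible} (for $\I$) if all its pseudointersections belong to $\I$. A set $B$ \emph{splits} $W$ if both $W\cap B$ and $W\setminus B$ are infinite. A \emph{random member} of $\I$ is a random variable with values in some compact subset of $\I$.

The first lemma is essentially known, see \cite{S00,HM,H11}. We include a proof for the form that we need.

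\begin{lem}\label{lem:translate}
Let $\I$ be an ideal on $\omega$.
\begin{enumerate}
\item $\I$ omits $\Sol$ if and only if $\{k:\PP(k\in R)\ge\delta\}\in\I$ for every random member $R$ of $\I$ and every $\delta>0$.
\item $\I$ omits $\FF$ if and only if, for all $X\notin\I$ and $A_0,A_1,\ldots\in\I$, some positive $W\subseteq X$ has finite intersection with each $A_j$.
\item $\conv\not\le_K\I$ if and only if, for all $B_0,B_1,\ldots\subseteq\omega$, some positive set is split by no $B_j$.
\end{enumerate}
In particular, an ideal which omits $\conv$ omits $\FF$.
\end{lem}

\begin{proof}
(i) If $f$ witnesses $\Sol\le_K\I\rest X$, then $R(y):=\{k\in X:y\in f(k)\}$ is a continuous map $2^\omega\to\I$, and $\PP(k\in R)=1/2$ for $k\in X$. Conversely, let $R$ be a random member with $\PP(k\in R)\ge\delta$ for all $k$ in a positive set $X$. After passing to a union of finitely many independent copies, we may assume $\delta=3/4$. Realize $R$ as a Borel map on $2^\omega$ with the Haar measure. It is continuous on a closed set of measure at least $3/4$. Composing with a retraction onto this set gives a continuous $R':2^\omega\to\I$. For $k\in X$, the clopen set $\{y:k\in R'(y)\}$ has measure at least $1/2$, so it contains some $f(k)\in\Omega$. Then $f$ witnesses $\Sol\le_K\I\rest X$.

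(ii) If $f$ witnesses $\FF\le_K\I\rest X$, the condition fails for $A_j:=f^{-1}[\{j\}\times\omega]$. Conversely, suppose that it fails for $X$ and $(A_j)$. We may assume $j\in A_j$. Then $k\mapsto(\min\{j:k\in A_j\},k)$ witnesses $\FF\le_K\I\rest X$.

(iii) If $f$ witnesses $\conv\le_K\I$, then each positive set is split by $f^{-1}[[0,q]]$ for some rational $q$. Conversely, suppose that each positive set is split by some $B_j$. Then any injection $f:\omega\to\mathbb Q\cap[0,1]$ with $|f(k)-\sum_j2\cdot3^{-j-1}\mathbf 1_{B_j}(k)|<2^{-k}$ witnesses $\conv\le_K\I$.

For the last assertion, a positive set which is not split by $A_j\in\I$ has finite intersection with $A_j$.
\end{proof}

\begin{lem}\label{lem:glue}
Suppose that $\I$ omits $\FF$ and that $(Y_j)$ is a decreasing negligible sequence. If $A_j\in\I$ and $A_j\subseteq Y_j$ for all $j$, then $\bigcup_jA_j\in\I$.
\end{lem}

\begin{proof}
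Otherwise some positive $W\subseteq\bigcup_jA_j$ has finite intersection with each $A_j$. Since $W\setminus Y_j\subseteq\bigcup_{i<j}(W\cap A_i)$, the set $W$ is a pseudointersection of $(Y_j)$, a contradiction.
\end{proof}

Negligible families will come from the argument with even and odd intervals which is familiar from filter games, cf. \cite{Laflamme}. As usual, $l\in\omega$ is identified with $\{0,\ldots,l-1\}$.

\begin{lem}\label{lem:intervals}
Let $(Y_t:t\in\omega^{<\omega})$ be subsets of $\omega$ such that $\bigcup_p(Y_{z\rest p}\cap z(p))\in\I$ for every $z\in\omega^\omega$. Then $(Y_t)$ is negligible.
\end{lem}

\begin{proof}
Let $W$ be a pseudointersection. Choose $n_0<n_1<\cdots$ such that $W\setminus n_0\subseteq Y_\emptyset$, and $W\setminus n_{r+1}\subseteq Y_t$ for each of the finitely many strictly increasing $t$ with entries at most $n_r$. Let $k\in W$ with $n_r\le k<n_{r+1}$. Then $n_{r+1}=z(p)$ for some $p$, where $z$ is either $(n_1,n_3,\ldots)$ or $(n_2,n_4,\ldots)$. The sequence $z\rest p$ is empty or has entries at most $n_{r-1}$, so $k\in Y_{z\rest p}\cap z(p)$. Hence two members of $\I$ cover $W\setminus n_0$.
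\end{proof}

For an analytic ideal $\I$, we fix a continuous surjection $F:\omega^\omega\to\I$ and write $N_s:=\{w\in\omega^\omega:s\subseteq w\}$. Given a nonempty closed $D\subseteq\omega^\omega$, put
\begin{equation}\label{eq:notation}
T:=\{s\in\omega^{<\omega}:D\cap N_s\neq\emptyset\},\qquad
\A_s:=F[D\cap N_s],\qquad Q_s:=\bigcap\A_s\quad(s\in T).
\end{equation}
When $s$ is extended, $\A_s$ decreases and $Q_s$ increases. Since $D$ is closed and $F$ is continuous, we have:
\begin{enumerate}[label={\rm(D\arabic*)}]
\item\label{D1} if $s_0\subsetneq s_1\subsetneq\cdots$ are in $T$, then $\bigcup_pQ_{s_p}\subseteq F(\bigcup_ps_p)\in\I$;
\item\label{D2} if $A$ is in the closure of $\A_s$ and $l\in\omega$, then $A\cap l\subseteq Q_t$ for some $t\in T$ with $t\supsetneq s$.
\end{enumerate}
The next observation is the usual first step in covering theorems for analytic sets, cf. \cite{S94}.

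\begin{lem}\label{lem:kernel}
Suppose that some subfamilies of $\Pw$ are declared to be small. Then either $\I$ is covered by countably many small families, or there is a nonempty closed $D\subseteq\omega^\omega$ such that no $\A_s$, with $s\in T$, is small.
\end{lem}

\begin{proof}
Remove from $\omega^\omega$ every $N_s$ for which $F[N_s]$ is covered by countably many small families, and call the remainder $D$. Then $F[\omega^\omega\setminus D]$ has such a cover. So the first alternative holds if $D=\emptyset$. Moreover, if $F[D\cap N_s]$ is small, then $F[N_s]$ has such a cover, whence $D\cap N_s=\emptyset$.
\end{proof}

Let $\Delta$ be the set of finitely supported probability measures on $\omega$. If $m$ is a finitely additive probability measure on $\Pw$ and $x$ is a bounded sequence, then $m(x)$ denotes the integral of $x$. For $\A\subseteq\Pw$, let $C(\A)$ be the closed convex hull of $\{\mathbf 1_A:A\in\A\}$ in the compact space $[0,1]^\omega$. Each $x\in C(\A)$ has the form
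\begin{equation}\label{eq:barycenter}
x(k)=\PP(k\in R)\quad(k\in\omega),\qquad\text{where $R$ takes values in the closure of $\A$}.
\end{equation}
Indeed, the sequences of this form constitute a compact convex set which contains $\mathbf 1_A$ for all $A\in\A$.

\begin{lem}\label{lem:minimax}
Let $C\subseteq[0,1]^\omega$ be nonempty, compact and convex, and suppose that no $x\in C$ satisfies $x(k)\ge c$ for all $k$. Then some $\mu\in\Delta$ satisfies $\mu(x)<c$ for all $x\in C$.

In particular, if a finitely additive probability measure $m$ satisfies $m(x)<c$ on $\bigcup_{i\le n}C(\A_i)$, then some $\mu\in\Delta$ satisfies $\mu(A)<c$ on $\bigcup_{i\le n}\A_i$.
\end{lem}

\begin{proof}
Put $E:=[c,\infty)^\omega$. By the Hahn--Banach theorem, there is a continuous linear functional $\mu$ on $\mathbb R^\omega$ with $\sup_C\mu<\inf_E\mu$. It is nonzero and finitely supported, and its coefficients are nonnegative because it is bounded below on $E$. After normalization, $\mu\in\Delta$ and $\inf_E\mu=c$. For the second part, the convex hull of $\bigcup_{i\le n}C(\A_i)$ is compact, and $m<c$ on it.
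\end{proof}

A sequence $(\mu_n)$ in $\Delta$ is \emph{$\I$-null} if $\mu_n(A)\to0$ for all $A\in\I$. In this case the $\mu_n$ are the rows of a regular matrix $M$ with $\I\subseteq\I_M$. Conversely, if $\I\subseteq\I_M$, then truncating and normalizing all but finitely many rows of $M$ gives an $\I$-null sequence.

\begin{lem}\label{lem:boost}
If there is no $\I$-null sequence, then $\sup_{A\in\I}\limsup_n\mu_n(A)=1$ for every sequence $(\mu_n)$ in $\Delta$.
\end{lem}

\begin{proof}
For infinite $L\subseteq\omega$, put $\alpha(L):=\sup_{A\in\I}\limsup_{n\in L}\mu_n(A)$. Suppose that $\alpha(\omega)<c<1$. Recursively choose infinite sets $\omega=L_0\supseteq L_1\supseteq\cdots$ and sets $A_0\subseteq A_1\subseteq\cdots$ in $\I$ such that
$$
\alpha(L_j)-2^{-j}<\mu_n(A_j)<c\quad\text{for all }n\in L_{j+1}.
$$
Pick $n_0<n_1<\cdots$ with $n_j\in L_{j+1}$. For all $B\in\I$ and $i\in\omega$, we have
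$$
\limsup_j\mu_{n_j}(B\setminus A_j)\le\limsup_j\big(\mu_{n_j}(B\cup A_i)-\mu_{n_j}(A_i)\big)\le2^{-i}.
$$
Since $\mu_{n_j}(\omega\setminus A_j)>1-c$, the measures $\mu_{n_j}$ conditioned on $\omega\setminus A_j$ form an $\I$-null sequence.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:key}
Let $\I$ be an analytic ideal which omits $\Sol$, and suppose that there is no $\I$-null sequence. Let $m$ be a finitely additive probability measure on $\Pw$ and let $\varepsilon\in(0,1)$. Then there is a decreasing negligible sequence $(Y_n)$ such that $m(Y_n)\ge1-\varepsilon$ for all $n$.
\end{prop}

\begin{proof}
Set $\eta:=\varepsilon/12$, and call $\A$ small if $m(x)\le1-\eta^2$ for all $x\in C(\A)$. If countably many small families covered $\I$, Lemma \ref{lem:minimax} would give $\mu_n\in\Delta$ with $\mu_n(A)<1-\eta^2/2$ on the first $n+1$ of them. This contradicts Lemma \ref{lem:boost}. So we may fix $D$ as in Lemma \ref{lem:kernel}. We use the notation \eqref{eq:notation} and write $C_s:=C(\A_s)$.

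Consider the Hilbertian seminorm $\|x\|:=m(x^2)^{1/2}$ on bounded sequences. For a nonempty convex $C\subseteq[0,1]^\omega$, let $d(C):=\inf_{x\in C}\|1-x\|^2$. By the parallelogram law,
\begin{equation}\label{eq:parallelogram}
x,y\in C\ \text{ and }\ \|1-x\|^2,\|1-y\|^2\le d(C)+\theta\quad\Longrightarrow\quad\|x-y\|^2\le4\theta.
\end{equation}
The number $d(C_s)$ does not decrease when $s$ is extended. Also, $d(C_s)<\eta^2$, because $\A_s$ is not small and $(1-x)^2\le1-x$ on $[0,1]$.

Enumerate $T$ as $\{r_i:i\in\omega\}$ and put $\theta_i:=\eta^24^{-i}/8$. Choose $s_i\in T$ extending $r_i$ such that
$$
d(C_{s_i})>\sup\{d(C_t):r_i\subseteq t\in T\}-\theta_i.
$$
Extending further, we arrange that the lengths of the $s_i$ are strictly increasing. Then all elements of $E_i:=\{j:s_j\supsetneq s_i\}$ are larger than $i$. Pick $x_i\in C_{s_i}$ with $\|1-x_i\|^2<d(C_{s_i})+\theta_i$. If $j\in E_i$, then $x_j\in C_{s_i}$ and $\|1-x_j\|^2<d(C_{s_i})+2\theta_i$. Using \eqref{eq:parallelogram}, we obtain
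\begin{equation}\label{eq:close}
\|1-x_0\|\le2\eta\qquad\text{and}\qquad\|x_j-x_i\|\le\eta2^{-i}\quad\text{for all }j\in E_i.
\end{equation}

\begin{claim}\label{claim:transition}
There are finitely supported probability measures $\sigma_{i,l}$ on $E_i$, for $i,l\in\omega$, such that
\begin{equation}\label{eq:transition}
\sigma_{i,l}(\{j:k\in Q_{s_j}\})\ge x_i(k)-1/4\quad\text{for all }k<l,
\end{equation}
and the averages $y_{i,l}:=\sum_j\sigma_{i,l}(\{j\})\,x_j$ satisfy $\sum_l\|y_{i,l+1}-y_{i,l}\|\le\eta2^{-i}$.
\end{claim}

\begin{proof}
Fix $i$, and let $\Sigma_l$ be the set of finitely supported probability measures on $E_i$ which satisfy \eqref{eq:transition}. These sets are convex and decrease with $l$. They are also nonempty. Indeed, on the first $l$ coordinates, $x_i$ is within $1/4$ of a finite convex combination $\sum_q\lambda_q\mathbf 1_{A_q}$ with $A_q\in\A_{s_i}$. Every element of $T$ is extended by some $s_j$, so \ref{D2} gives $j_q\in E_i$ with $A_q\cap l\subseteq Q_{s_{j_q}}$. Then $\sum_q\lambda_q\delta_{j_q}\in\Sigma_l$, where $\delta_j$ is the point mass at $j$.

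It follows that the sets $Z_l:=\{\sum_j\sigma(\{j\})x_j:\sigma\in\Sigma_l\}$ are nonempty, convex and decreasing. So $d(Z_l)$ increases to a finite limit $d_\infty$. Choose $v_l\in Z_l$ with $\|1-v_l\|^2<d(Z_l)+2^{-l}$. For $l'\ge l$, we get from \eqref{eq:parallelogram} that $\|v_{l'}-v_l\|^2\le4(d_\infty-d(Z_l)+2^{-l})$. Thus $(v_l)$ is a Cauchy sequence. Let $(y_{i,l}:l\in\omega)$ be a subsequence whose consecutive distances have sum at most $\eta2^{-i}$. We still have $y_{i,l}\in Z_l$, as required.
\end{proof}

Define an increasing sequence of nonnegative bounded functions on $\omega$ by
$$
g_n:=(1-x_0)+\sum_{i\le n}\Big(|x_i-y_{i,0}|+\sum_{l<n}|y_{i,l+1}-y_{i,l}|\Big),
$$
and put $Y_n:=\{k:g_n(k)\le1/2\}$. By \eqref{eq:close} and convexity, $\|x_i-y_{i,0}\|\le\eta2^{-i}$. Therefore $m(g_n)\le\|g_n\|\le6\eta$, and so $m(Y_n)\ge1-12\eta=1-\varepsilon$.

It remains to see that $(Y_n)$ is negligible. Given $z\in\omega^\omega$, consider the Markov chain with $J_0=0$ in which $J_{p+1}$ is drawn according to $\sigma_{J_p,z(p)}$. Each $J_p$ has finitely many possible values. Hence
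$$
R:=F\Big(\bigcup_ps_{J_p}\Big)
$$
takes values in a compact subset of $\I$. The law of $(J_0,\ldots,J_p)$ depends only on $t:=z\rest p$. Let $n(t)$ be the least upper bound for the entries of $t$ and the possible values of $J_0,\ldots,J_p$. As $J_0<J_1<\cdots$ are distinct, every $k\in Y_{n(t)}$ satisfies
$$
1-\EE\,x_{J_p}(k)=1-x_0(k)+\EE\sum_{q<p}\big(x_{J_q}(k)-y_{J_q,t(q)}(k)\big)\le g_{n(t)}(k)\le\frac12.
$$
If in addition $k<z(p)$, then \ref{D1} and \eqref{eq:transition} give
$$
\PP(k\in R)\ge\PP\big(k\in Q_{s_{J_{p+1}}}\big)\ge\EE\,x_{J_p}(k)-\frac14\ge\frac14.
$$
By Lemma \ref{lem:translate}(i), we get $\bigcup_p(Y_{n(z\rest p)}\cap z(p))\in\I$. Since $z$ was arbitrary, Lemma \ref{lem:intervals} shows that $(Y_{n(t)}:t\in\omega^{<\omega})$ is negligible. Hence so is $(Y_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Suppose first that $\I$ is an intersection of matrix summability ideals. Fix $X\notin\I$, and choose $M=(a_{n,k})$ with $\I\subseteq\I_M$ and $X\notin\I_M$. If a random member $R$ of $\I$ satisfied $\PP(k\in R)\ge\delta>0$ on $X$, dominated convergence would give
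$$
\delta\sum_{k\in X}a_{n,k}\le\EE\sum_{k\in R}a_{n,k}\longrightarrow0,
$$
which is impossible. Next, $\I_M$ is a $P$-ideal, see e.g. \cite{FT}. So, given $A_0,A_1,\ldots\in\I$, there is $B\in\I_M$ with $A_j\subseteq^*B$ for all $j$, and $X\setminus B\notin\I$. By Lemma \ref{lem:translate}, $\I$ omits $\Sol$ and $\FF$.

Conversely, let $\I$ be analytic and omit both ideals. It suffices to find an $\I$-null sequence. Indeed, the hypotheses pass to each restriction $\I\rest X$, and an $(\I\rest X)$-null sequence of measures on $X$ gives a matrix $M$ with $\I\subseteq\I_M$ and $X\notin\I_M$. Suppose, then, that there is no $\I$-null sequence.

Let $\Psi$ be the smallest class of functions $\Pw\to[0,1]$ which contains $\Delta$ and is closed under pointwise upper limits of sequences. Every $\psi\in\Psi$ is monotone and satisfies $\psi(\omega)=1$.

\begin{claim}\label{claim:thin}
Some $\psi\in\Psi$ satisfies $\psi(A)\le1/2$ for all $A\in\I$.
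\end{claim}

\begin{proof}
We follow the pattern of Choquet's capacitability theorem. Call a family \emph{thin} if some $\psi\in\Psi$ is at most $1/2$ on it. By taking an upper limit, we see that the union of an increasing sequence of thin families is thin. For a finite or infinite sequence $s$, let $B_s$ be the set of $w\in\omega^\omega$ with $w(i)\le s(i)$ for all $i$ in the domain of $s$. For finite $s$, the family $F[B_s]$ is the increasing union of the families $F[B_{s\cat j}]$. Hence, if $\I$ is not thin, there is $z\in\omega^\omega$ such that no $F[B_{z\rest n}]$ is thin.

The family $F[B_z]$ is a compact subset of $\I$. By \eqref{eq:barycenter} and Lemma \ref{lem:translate}(i), no $x\in C(F[B_z])$ is everywhere at least $1/2$. So Lemma \ref{lem:minimax} gives $\mu\in\Delta$ such that the open set $\{w:\mu(F(w))<1/2\}$ contains $B_z$. As $B_z$ is compact, this open set contains $B_{z\rest n}$ for large $n$. Then $F[B_{z\rest n}]$ is thin, a contradiction.
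\end{proof}

\begin{claim}\label{claim:thick}
Let $\psi\in\Psi$. Whenever $\psi(Y)>c$, there are a finitely additive probability measure $m\le\psi$ with $m(Y)>c$, and a set $A\in\I$ with $A\subseteq Y$ and $\psi(A)>c$.
\end{claim}

\begin{proof}
For $\psi\in\Delta$, take $m:=\psi$ and $A:=Y\cap\supp\psi$. It remains to treat $\psi=\limsup_k\psi_k$, assuming the claim for each $\psi_k\in\Psi$. Fix $c<c_1<c_2<\psi(Y)$. For all $k$ in an infinite set $L$, there is a finitely additive probability measure $m_k\le\psi_k$ with $m_k(Y)>c_2$. Let $m$ be the setwise limit of the $m_k$ along a free ultrafilter on $L$. Then $m\le\psi$ and $m(Y)\ge c_2$.

Proposition \ref{prop:key} provides a decreasing negligible sequence $(Y_j)$ with $m(Y\cap Y_j)>c_1$ for all $j$. Hence there are $k_0<k_1<\cdots$ in $L$ with $\psi_{k_j}(Y\cap Y_j)\ge m_{k_j}(Y\cap Y_j)>c_1$. By assumption, we find $A_j\in\I$ with $A_j\subseteq Y\cap Y_j$ and $\psi_{k_j}(A_j)>c_1$. The set $A:=\bigcup_jA_j$ belongs to $\I$ by Lemma \ref{lem:glue}, and $\psi(A)\ge c_1>c$.
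\end{proof}

Claim \ref{claim:thick}, with $Y=\omega$ and $c=1/2$, contradicts Claim \ref{claim:thin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
It follows from results of Debs and Saint Raymond \cite{DSR} that every $\mathbf{\Pi}^0_4$ ideal omits $\FF$; see also \cite{Kw23}, where the ideals which omit $\FF$ are called hereditary weak $P$-ideals. So (i) follows from Theorem \ref{thm:matrix}, and (iii) follows from (i) and \cite[Theorem 1.2]{Leonetti}.

For (ii), suppose that $\I$ omits $\Sol$. By (i) there is an $\I$-null sequence $(\mu_n)$, which we may take with rational values. Write $\mu_n$ as the empirical distribution of a finite sequence $w_n\in\omega^{<\omega}$. Define $f\in\omega^\omega$ by concatenating $(n+1)|w_{n+1}|$ copies of $w_n$, successively for $n=0,1,\ldots$ Then $f^{-1}[A]$ has density zero whenever $\mu_n(A)\to0$. Hence $\I\le_K\Z$.

Finally, let $X\notin\FF$, and let $R$ be a random set with $\PP(k\in R)\ge\delta>0$ on $X$. By Fatou's lemma, for infinitely many $j$ the $j$-th section of $R$ is infinite with probability at least $\delta$. A second application gives $\PP(R\notin\FF)\ge\delta$. Thus $\FF$ omits $\Sol$. On the other hand, Theorem \ref{thm:matrix} shows that $\FF$ is not an intersection of matrix summability ideals, and that it is not Kat\v{e}tov below the matrix summability ideal $\Z$.
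\end{proof}

\section{Proof of Theorem \ref{thm:Fsigma}}

We need two auxiliary results. In the first one, $\I$ is analytic, $D$ is any nonempty closed subset of $\omega^\omega$, and the notation is that of \eqref{eq:notation}.

\begin{lem}\label{lem:closures}
If $R_s$ belongs to the closure of $\A_s$ for each $s\in T$, then $(R_s:s\in T)$ is negligible.
\end{lem}

\begin{proof}
Put $s(\emptyset):=\emptyset$. Using \ref{D2}, choose recursively $s(t\cat l)\in T$ with $s(t\cat l)\supsetneq s(t)$ and $R_{s(t)}\cap l\subseteq Q_{s(t\cat l)}$. By \ref{D1}, Lemma \ref{lem:intervals} applies to the sets $Y_t:=R_{s(t)}$.
\end{proof}

The second one uses an unfolded version of the cut-and-choose game of \cite{HMTU}. We also use that Borel games on an arbitrary set of moves are determined \cite[Theorem 20.5]{K}, and that the set of well-founded trees on $\omega$ is not analytic \cite[Theorem 27.1]{K}.

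\begin{prop}\label{prop:ultra}
Let $\I$ be an analytic ideal which omits $\FF$ and satisfies $\conv\not\le_K\I$. Then there is an ultrafilter on $\omega$ with no negligible countable subfamily.
\end{prop}

\begin{proof}
Suppose not. Taking finite intersections, we see that every ultrafilter contains a decreasing negligible sequence. Let $G\subseteq2^\omega$ be the set of sequences with infinitely many ones. It is homeomorphic to $\omega^\omega$, so there is a continuous surjection $H:G\to\I$.

Consider the following game. In round $n$, Player I plays a finite partition of $\omega$ and a bit $e(n)$. Player II answers with a piece $X_n$ of this partition and a number $l_n\in\omega$. The \emph{outcome} of the round is the finite set
$$
b_n:=X_0\cap\cdots\cap X_n\cap l_n.
$$
Player I wins if $e\in G$ and $\bigcup_nb_n\subseteq H(e)$. This condition is Borel in the product of the discrete spaces of moves. We reach a contradiction by showing that neither player has a winning strategy.

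\begin{claim}
Player I has no winning strategy.
\end{claim}

\begin{proof}
Let $\tau$ be one. Player II always has countably many options, so only countably many sets occur as pieces of partitions played by $\tau$. By Lemma \ref{lem:translate}(iii), some $W\notin\I$ is split by none of them. Let Player II always choose the unique piece $X_n$ with $W\subseteq^*X_n$. For $t\in\omega^p$, let $Y_t$ be the set $X_0\cap\cdots\cap X_p$ which arises when $l_n=t(n)$ for $n<p$. Since $\tau$ is winning, the sets $Y_t$ satisfy the hypothesis of Lemma \ref{lem:intervals}. But $W$ is a positive pseudointersection of them.
\end{proof}

\begin{claim}
Player II has no winning strategy.
\end{claim}

\begin{proof}
Let $\tau$ be one. By a \emph{position} we mean a finite sequence of complete rounds consistent with $\tau$. Fix a position $\pi$ and a bit $i$. Let $\mathcal C$ be the family of pieces which $\tau$ chooses after $\pi$, as Player I plays the bit $i$ together with an arbitrary finite partition.

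There is an ultrafilter each of whose members has a subset in $\mathcal C$. Otherwise, by compactness of $\beta\omega$, finitely many sets without subsets in $\mathcal C$ would cover $\omega$, and $\tau$ could not answer a partition refining this cover. Take a decreasing negligible sequence $(Y^{\pi,i}_j:j\in\omega)$ in such an ultrafilter. Then, for each $j$, we can extend $\pi$ by one round in which the bit is $i$ and the chosen piece is contained in $Y_j^{\pi,i}$.

Starting from the empty position, we obtain positions $\pi(e,t)$ for all $e\in2^n$, $t\in\omega^n$ and $n\in\omega$: here $\pi(e\cat i,t\cat j)$ is the extension of $\pi(e,t)$ just described. Let $b(e,t)$ be the outcome of the last round of $\pi(e,t)$, with $b(\emptyset,\emptyset):=\emptyset$. For a tree $S$ on $\omega$, put
$$
A_S(e,t):=\bigcup\big\{b(e',t'):t\subseteq t'\in S,\ e\subseteq e'\in2^{|t'|}\big\}.
$$
This set is empty if $t\notin S$. If $t\in S$, then
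$$
A_S(e,t)=b(e,t)\cup\bigcup_{i<2}\bigcup_{j\in\omega}A_S(e\cat i,t\cat j)
\qquad\text{and}\qquad
A_S(e\cat i,t\cat j)\subseteq Y_j^{\pi(e,t),i}.
$$
For well-founded $S$, induction on the rank of $t$ and Lemma \ref{lem:glue} now give $A_S(e,t)\in\I$ for all $e$ and $t$.

The map $S\mapsto A_S(\emptyset,\emptyset)$ is Borel. So the set of trees $S$ with $A_S(\emptyset,\emptyset)\in\I$ is analytic. It contains all well-founded trees, and therefore also a tree $S$ with an infinite branch $z$. Choose $e\in G$ with $H(e)=A_S(\emptyset,\emptyset)$. The positions $\pi(e\rest n,z\rest n)$ form a play consistent with $\tau$. Its sequence of bits is $e$, and all its outcomes are contained in $H(e)$. Player I wins this play, a contradiction.
\end{proof}

The two claims contradict Borel determinacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fsigma}]
Let $\J=\{A:\varphi(A)<\infty\}$ be an $F_\sigma$ ideal. Every decreasing sequence $(X_n)$ of $\J$-positive sets has a $\J$-positive pseudointersection: take a union of finite sets $b_n\subseteq X_n$ with $\varphi(b_n)\ge n$. By Lemma \ref{lem:translate}(iii), it follows that $\J$ omits $\conv$. Hence $\conv\not\le_K\I\rest X$ whenever $\I\subseteq\J$ and $X\notin\J$. This proves the ``only if'' parts of (i) and (ii).

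For the converse in (i), let $\U$ be an ultrafilter as in Proposition \ref{prop:ultra}. Call $\A$ small if its closure is disjoint from $\U$. Lemma \ref{lem:closures} excludes the second alternative of Lemma \ref{lem:kernel}. So $\I$ is covered by countably many compact families disjoint from $\U$. The subsets of finite unions of their members form an $F_\sigma$ family disjoint from $\U$. This is an $F_\sigma$ ideal containing $\I$.

For the converse in (ii), suppose that $\I$ omits $\conv$, and hence $\FF$. For each $X\notin\I$, item (i) gives an $F_\sigma$ ideal $\J_X$ on $X$ containing $\I\rest X$. Then $\I$ is the intersection of the $F_\sigma$ ideals $\{A\subseteq\omega:A\cap X\in\J_X\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:summable}}

\begin{proof}[Proof of Theorem \ref{thm:summable}]
(i) $\Longrightarrow$ (ii). Every summable ideal $\I_h$ is $F_\sigma$. It is also an intersection of matrix summability ideals \cite{FT}: for $X\notin\I_h$, the normalized restrictions of $h$ to the sets $X\cap n$ form an $\I_h$-null sequence of measures on $X$.

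\smallskip

(ii) $\Longrightarrow$ (iii). Apply Theorems \ref{thm:matrix} and \ref{thm:Fsigma}.

\smallskip

(iii) $\Longrightarrow$ (i). The hypothesis passes to restrictions, and a weight function on $X\notin\I$ can be extended by $h(k):=2^{-k}$ outside $X$. So it is enough to find one summable ideal containing $\I$.

Since $\I$ omits $\conv$, it omits $\FF$. Let $\U$ be given by Proposition \ref{prop:ultra}, and let $m$ be the corresponding $\{0,1\}$-valued measure. Call $\A$ small if $m(x)=0$ for all $x\in C(\A)$. Suppose that $\I$ is covered by countably many small families. By Lemma \ref{lem:minimax}, there are $\mu_n\in\Delta$ with $\mu_n(A)<2^{-n}$ on the first $n+1$ of them. Put
$$
h(k):=2^{-k}+\sum_n\mu_n(\{k\}).
$$
Then $\sum_{k\in A}h(k)<\infty$ for all $A\in\I$; in particular, $h$ has finite values. Since $\sum_kh(k)=\infty$, the ideal $\I_h$ is as required.

It remains to exclude the second alternative of Lemma \ref{lem:kernel}. Suppose that it holds for $D$. For each $s\in T$, there are $x_s\in C(\A_s)$ and $\delta_s>0$ with $\{k:x_s(k)\ge\delta_s\}\in\U$. By the choice of $\U$, these sets have a pseudointersection $W\notin\I$. Theorem \ref{thm:matrix}, applied to $\I\rest W$, gives an $\I$-null sequence $(\nu_n)$ of measures supported in $W$.

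\begin{claim}\label{claim:cover}
Let $s\in T$, $\varepsilon>0$, and let $L\subseteq\omega$ be infinite. Then there is a finite union $U$ of members of the closure of $\A_s$ such that $\nu_n(U)>1-\varepsilon$ for infinitely many $n\in L$.
\end{claim}

\begin{proof}
Represent $x_s$ by a random set $R$ as in \eqref{eq:barycenter}. Choose $r$ with $(1-\delta_s)^r<\varepsilon$, and let $U$ be the union of $r$ independent copies of $R$. Then $\PP(k\notin U)\le(1-\delta_s)^r$ for all but finitely many $k\in W$. Since $\nu_n$ tends to $0$ on finite sets, Fatou's lemma yields
$$
\EE\liminf_{n\in L}\nu_n(\omega\setminus U)\le(1-\delta_s)^r<\varepsilon.
$$
So some value of $U$ is as claimed.
\end{proof}

Enumerate $T$ as $\{r_i:i\in\omega\}$. Applying Claim \ref{claim:cover} repeatedly, we get infinite sets $L_0\supseteq L_1\supseteq\cdots$ and finite unions $U_i$ of members of the closure of $\A_{r_i}$ such that $\nu_n(U_i)>1-2^{-i-2}$ for all $n\in L_i$. Pick $n_0<n_1<\cdots$ with $n_i\in L_i$, and put
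$$
X:=\bigcup_i\big(U_0\cap\cdots\cap U_i\cap\supp\nu_{n_i}\big).
$$
Then $\nu_{n_i}(X)\ge1/2$ for all $i$, so $X\notin\I$. Moreover, $X\subseteq^*U_i$ for all $i$.

Since $\I$ omits $\conv$, some positive $X'\subseteq X$ is split by none of the countably many sets used to form the $U_i$. Hence, for each $s\in T$, there is $R_s$ in the closure of $\A_s$ with $X'\subseteq^*R_s$. Lemma \ref{lem:closures} gives $X'\in\I$, a contradiction.
\end{proof}

\begin{rmk}
No obstruction in Theorems \ref{thm:matrix} and \ref{thm:summable} is redundant. The ideal $\Sol$ is $F_\sigma$ \cite{S00}, so it omits $\conv$ and $\FF$. The ideal $\FF$ omits $\Sol$, but has neither representation.
\end{rmk}

\section{Proof of Theorem \ref{thm:sharp}}

The first example is of the type studied by Sabok and Zapletal \cite{SZ}. The second one is in the spirit of the coanalytic Ramsey ideal of \cite{HMTU}.

We recall two classical facts. A nonempty tree on $\omega$ is \emph{superperfect} if each of its nodes has an extension with infinitely many immediate successors in the tree. By a theorem of Kechris, a closed subset of $\omega^\omega$ fails to be $\sigma$-compact if and only if it contains the body $[S]$ of a superperfect tree $S$ \cite[Section 21.F]{K}. By a theorem of Saint Raymond, a Borel subset of a product of two Polish spaces with $\sigma$-compact sections is a countable union of Borel sets with compact sections \cite[Theorem 35.46]{K}.

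\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(i)}]
For $X\subseteq\omega^{<\omega}$, let $T_X$ be the tree of initial segments of elements of $X$. Define
$$
\J_1:=\{X\subseteq\omega^{<\omega}:[T_X]\text{ is $\sigma$-compact}\}.
$$
Since $[T_{X\cup Y}]=[T_X]\cup[T_Y]$, this is an ideal on $\omega^{<\omega}$. It is coanalytic, because $X\notin\J_1$ if and only if $T_X$ contains a superperfect tree.

\emph{$\J_1$ omits $\FF$.} Let $S=\{s_k:k\in\omega\}\subseteq T_X$ be superperfect and let $A_0,A_1,\ldots\in\J_1$. The set $[S]\cap N_{s_k}$ is not $\sigma$-compact, so some $t_k\in S$ extending $s_k$ lies outside $T_{A_0\cup\cdots\cup A_k}$. Choose $u_k\in X$ extending $t_k$, and put $W:=\{u_k:k\in\omega\}$. Then $S\subseteq T_W$, and each $W\cap A_j$ is finite.

\emph{$\J_1$ omits $\Sol$.} Let $R$ take values in a compact $\mathcal K\subseteq\J_1$, let $\delta>0$, and put $X:=\{t:\PP(t\in R)\ge\delta\}$. Write $\{(A,w)\in\mathcal K\times\omega^\omega:w\in[T_A]\}$ as a union of Borel sets $E_n$ with compact sections $(E_n)_A$. Since analytic sets are universally measurable, we can choose $g_n(i)\in\omega$ so large that
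$$
\PP\big(w(i)>g_n(i)\text{ for some }w\in(E_n)_R\big)<\delta2^{-n-i-3}.
$$
If $w$ lies outside the $\sigma$-compact set $\bigcup_n\{w:w\le g_n\}$, then $\PP(w\in[T_R])\le\delta/2$. If $w\in[T_X]$, then the decreasing events $\{w\rest i\in T_R\}$ all have probability at least $\delta$, so $\PP(w\in[T_R])\ge\delta$. Hence $[T_X]$ is $\sigma$-compact.

\emph{There is no $\J_1$-null sequence.} Suppose that $(\mu_n)$ is one, and put $V_s:=\{t\in\omega^{<\omega}:s\subseteq t\}$. Passing to a subsequence, assume that $p(s):=\lim_n\mu_n(V_s)$ exists for all $s$. There are two cases.
\begin{itemize}
\item For some $s$ we have $\delta:=p(s)-\sum_jp(s\cat j)>0$. Put $Y_i:=\bigcup_{j\ge i}V_{s\cat j}$. Every pseudointersection $W$ of $(Y_i)$ satisfies $[T_W]=\emptyset$.
\item For all $s$ we have $p(s)=\sum_jp(s\cat j)$. Then $p$ defines a Borel probability measure on $\omega^\omega$. Take a compact $K$ of measure $\delta>0$, and put $Y_i:=\bigcup_{w\in K}V_{w\rest i}$. Every pseudointersection $W$ of $(Y_i)$ satisfies $[T_W]\subseteq K$.
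\end{itemize}
In both cases $(Y_i)$ is decreasing and negligible, and $\lim_n\mu_n(Y_i)\ge\delta$ for all $i$ (in the first case we use $\mu_n(\{s\})\to0$). Choose $n_0<n_1<\cdots$ with $\mu_{n_i}(Y_i)>\delta/2$. Then $W:=\bigcup_i(Y_i\cap\supp\mu_{n_i})$ belongs to $\J_1$, although $\mu_{n_i}(W)>\delta/2$ for all $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(ii)}]
Identify $\omega$ with $2^{<\omega}$, and put $L_x:=\{x\rest n:n\in\omega\}$ for $x\in2^\omega$. Fix a Borel surjection $x\mapsto(\mathcal B_x,P_x)$ from $2^\omega$ onto the space of pairs which consist of a sequence of subsets of $\omega$ and a Borel probability measure on $\Pw$. There are infinite sets $A_x\subseteq L_x$, depending on $x$ in a Borel way, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item no term of $\mathcal B_x$ splits $A_x$;
\item if $\mathcal E_x:=\{A:A\cap L_x\text{ is infinite}\}$ has positive $P_x$-measure, then so does $\{A:b\subseteq A\}$ for every finite $b\subseteq A_x$.
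\end{enumerate}
Indeed, if $P_x(\mathcal E_x)>0$, choose $k_0<k_1<\cdots$ in $L_x$, each as small as possible, such that $\{A\in\mathcal E_x:k_0,\ldots,k_n\in A\}$ has positive measure. Otherwise let $(k_n)$ enumerate $L_x$. Intersect $\{k_n:n\in\omega\}$ successively with the terms of $\mathcal B_x$, using the complement of a term whenever the intersection would be finite. Form $A_x$ by taking from each of the resulting sets its least element not taken before. All these steps are Borel in $x$.

Let $e_x:\omega\to A_x$ be the increasing enumeration. For $s=(x_0,\ldots,x_{n-1})\in(2^\omega)^{<\omega}$, put $e_s:=e_{x_0}\circ\cdots\circ e_{x_{n-1}}$ and $A_s:=e_s[\omega]$. Thus $A_\emptyset=\omega$ and $A_{s\cat x}=e_s[A_x]\subseteq A_s$, while $A_s\cap A_t$ is finite for incomparable $s$ and $t$. Define the coanalytic hereditary family
$$
\J_2:=\{X\subseteq\omega:\text{there is no $s$ with }A_s\subseteq^*X\}.
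$$
By (a), given $s$ and countably many sets, there is $x$ such that none of them splits $A_{s\cat x}$. It follows that $\J_2$ is an ideal and, by Lemma \ref{lem:translate}(iii), that it omits $\conv$.

\emph{$\J_2$ omits $\Sol$.} Let $R$ take values in a compact $\mathcal K\subseteq\J_2$, and suppose that $A_s\subseteq^*\{k:\PP(k\in R)\ge\delta\}$ for some $s$ and $\delta>0$. Choose $x$ such that $P_x$ is the law of $e_s^{-1}[R]$. Fatou's lemma gives $P_x(\mathcal E_x)\ge\delta$. By (b), every finite subset of $A_{s\cat x}$ is contained in a member of $\mathcal K$. By compactness the same holds for $A_{s\cat x}$ itself, which is absurd.

\emph{$\J_2$ is contained in no $F_\sigma$ ideal.} Suppose that $\J\supseteq\J_2$ is an $F_\sigma$ ideal, and let $A_s\notin\J$. As $\J$ omits $\conv$, there is $W$ with $e_s[W]\notin\J$ which is split by no cone $\{v\in2^{<\omega}:u\subseteq v\}$. So there is $x\in2^\omega$ such that $W\cap L_y$ is finite for all $y\neq x$. Then $e_s[W\setminus A_x]$ has finite intersection with every $A_t$ such that $|t|>|s|$. It therefore belongs to $\J_2$, and hence $A_{s\cat x}\notin\J$.

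Iterating, we find $s_0\subsetneq s_1\subsetneq\cdots$ with $A_{s_n}\notin\J$ for all $n$. As $\J$ is $F_\sigma$, these sets have a pseudointersection $X\notin\J$. Every $t$ has an extension $t'$ which is incomparable with some $s_n$, and then $A_{t'}\cap X$ is finite. Thus $X\in\J_2\subseteq\J$, a contradiction.
\end{proof}

\end{document}
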